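\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Electroweak Constraints on the Two-Higgs-Doublet Model:\\
Attainable Oblique Parameters and the CDF $W$-Boson Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electroweak fits assign the CDF shift of the $W$-boson mass to the oblique
parameter $T$ if $U$ is set to zero, and to $U$ otherwise. We resolve this
ambiguity at one loop in the Two-Higgs-Doublet Model (2HDM). In the alignment
limit we find the exact maximum of $U$ for every $T>0$ and every lower limit on
the new masses. We extend the bound to the general CP-violating, non-aligned
model, with an explicit remainder and no restriction on the quartic couplings.
We also solve the inverse problem of the aligned model for
$S\ge-\ln3/12\pi$: an explicit condition decides whether a triple $(S,T,U)$ is
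attainable, and for $U\neq0$ the triple fixes all three new masses. For aligned
scalars heavier than the $W$ boson, the CDF best-fit value $U=0.14$ would need
$T>87$ (with zero-momentum definitions). The $95\%$ region of the
three-parameter fit requires
$(m_H-m_{H^\pm})(m_A-m_{H^\pm})>(73~\mathrm{GeV})^2$. Mass splittings are thus
shown to be necessary for the CDF shift without assuming $U=0$.
\end{abstract}
\maketitle

\section{Introduction}

The $W$-boson mass is one of the sharpest indirect tests of the Higgs sector.
The CDF II value, $m_W=80.4335\pm0.0094$~GeV~\cite{CDF}, lies about $7\sigma$
above the Standard Model (SM) prediction. The later CMS result agrees with the
SM~\cite{CMS}, as does the most recent global fit~\cite{Gfitter}. It is therefore
useful to have constraints on new scalars that can be applied to either data set.

Numerical studies have shown that a second Higgs doublet can supply the CDF shift
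through the parameter $T$~\cite{Lu,Heo}, also with leading two-loop
terms~\cite{Bahl}. Reference~\cite{Hindi}, our starting point, maps the required
mass splittings for $U=0$. It observes that the shift moves into $U$ when that
parameter is released, so that the interpretation depends on the assumptions of
the fit, and it suggests that a positive $U$ may originate in the scalar sector.

The usual reason for dropping $U$ is that it arises at dimension
eight~\cite{GW,Asadi}. This gives no numerical bound, and it says little about
light scalars, large splittings or cancellations in $T$. Larger scalar sectors
can indeed give a sizable $U$~\cite{LL}. The closest earlier result is that of
Funk, O'Neil and Winters~\cite{Funk}, who noticed a correlation between $T$ and
$U$ in a random sample of 2HDM points obeying unitarity. In their sample,
$U>0.01$ occurred only with $T>1$. We know of no proven bound of this kind, nor
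of an exact description of the oblique parameters that the model can produce.

In this work we obtain both. We write $T$ and $U$ as integrals of two positive
kernels over one rectangle in the plane of squared masses, and then use the
monotonicity of the ratio of the kernels. Section~II introduces the model and
these integrals, and Sec.~III lists the fit results that we use. The exact
constraints are derived in Sec.~IV and applied to the data in Sec.~V. Section~VI
concludes. The properties of the loop functions are proved in the Appendix.

\section{The Two-Higgs-Doublet Model}

We allow the most general renormalizable potential for two doublets, with an
electrically neutral vacuum~\cite{Branco}. The spectrum contains a charged pair
$H^\pm$, the observed Higgs boson of mass $m_1=m_h$, and two more neutral scalars
of masses $m_2$ and $m_3$, in any order. We abbreviate
\begin{equation}
a=m_2^2,\quad b=m_3^2,\quad c=m_{H^\pm}^2,\quad h=m_h^2,\quad
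W=m_W^2,\quad Z=m_Z^2 ,
\end{equation}
and $s_W^2=1-W/Z$. The couplings $\kappa_k$ of the neutral scalars to $W^+W^-$,
in units of the SM value, satisfy $\sum_k\kappa_k^2=1$. The misalignment is
\begin{equation}
\epsilon=\kappa_2^2+\kappa_3^2 ,
\end{equation}
which equals $\cos^2(\beta-\alpha)$ if CP is conserved. For $\epsilon=0$ we call
the two new neutral scalars $H$ and $A$.

\subsection{Oblique Parameters in the 2HDM}

Throughout, $S,T,U$ denote the one-loop shifts $\Delta S,\Delta T,\Delta U$ from
the SM with the same $m_h$. With $X=\tau x+(1-\tau)y$ and $w=\tau(1-\tau)/X$, the
loop functions are
\begin{align}
F(x,y)&=\frac{x+y}{2}-\frac{xy}{x-y}\ln\frac xy
       =x\ln x+y\ln y-2\int_0^1\!d\tau\,X\ln X,\\
L_V(x,y)&=6\int_0^1\!d\theta\int_0^1\!d\tau\,\tau(1-\tau)
          \ln[X-\theta V\tau(1-\tau)] .
\end{align}
We put $L=L_0$ and $D=L_W-L_Z$, and define
\begin{align}
t(x,y)&=F(c,x)+F(c,y)-F(x,y),\\
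u_V(x,y)&=L_V(c,x)+L_V(c,y)-L_V(x,y)-L_V(c,c).
\end{align}
An aligned doublet with neutral squared masses $x,y$ gives
\begin{equation}
S(x,y)=\frac{L_Z(x,y)-L_Z(c,c)}{12\pi},\quad
T(x,y)=\frac{t(x,y)}{16\pi s_W^2W},\quad
U(x,y)=\frac{u_W(x,y)+D(x,y)-D(c,c)}{12\pi}.
\label{eq:aligned}
\end{equation}
The general one-loop expressions are known~\cite{Grimus,HO}. We use those of
Ref.~\cite{HO}, whose CP-conserving limit is used in Ref.~\cite{Lu}.\footnote{As
printed in Ref.~\cite{Hindi}, they carry an overall factor
$\cos^2(\beta-\alpha)$, which would make them vanish in the alignment limit.}
With $\sum_k\kappa_k^2=1$ they can be regrouped, for $O=T,U$, as
\begin{equation}
O=\kappa_1^2\,O(a,b)+\kappa_2^2\,[O(h,b)+O_g(a)]+\kappa_3^2\,[O(a,h)+O_g(b)] .
\label{eq:general}
\end{equation}
The loops that contain a gauge or Goldstone boson give
\begin{align}
T_g(x)&=\frac{3\,[F(Z,x)-F(W,x)-F(Z,h)+F(W,h)]}{16\pi s_W^2W},\\
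U_g(x)&=\frac1\pi\,[\gamma(x/W)-\gamma(x/Z)-\gamma(h/W)+\gamma(h/Z)],
\end{align}
where $\gamma(z)=\frac1{12}L_1(z,1)+\int_0^1d\tau\ln(1-w)$, with $w$ evaluated
at $(x,y)=(z,1)$.

In the aligned model we also use the zero-momentum parameters $S_0$ and $U_0$ of
Peskin and Takeuchi~\cite{PT}. They follow from Eq.~\eqref{eq:aligned} on
replacing $L_W$ and $L_Z$ by $L$. The parameter $T$ is the same in both
conventions.

\subsection{Analytic Expressions as Integrals over Mass Rectangles}

Define the positive symmetric kernels
\begin{equation}
k(x,y)=\int_0^1 w\,d\tau,\qquad n_V(x,y)=\int_0^1\frac{w^2\,d\tau}{1-Vw}.
\end{equation}
Differentiation gives $\partial_x\partial_yF=-2k$ and
$\partial_x\partial_yL_V=-6n_V$. Hence
\begin{equation}
t(a,b)=2\int_c^a\!dx\int_c^b\!dy\,k(x,y),\qquad
u_V(a,b)=6\int_c^a\!dx\int_c^b\!dy\,n_V(x,y).
\label{eq:rect}
\end{equation}
Both have the sign of $(a-c)(b-c)$, as is well known for $T$~\cite{GH,Lu}. Let
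$\langle x,y\rangle$ be the interval with endpoints $x,y$ in either order. For
two intervals put
\begin{equation}
R_V(I,J)=\frac{\int_I\int_Jn_V}{\int_I\int_Jk},
\end{equation}
extended by continuity to intervals that are single points. In the aligned model,
\begin{equation}
U_0=4s_W^2W\,R_0(\langle c,a\rangle,\langle c,b\rangle)\,T .
\label{eq:ratio}
\end{equation}
For a mass $m>m_Z/2$ set
\begin{equation}
\chi=\frac{1}{1-W/4m^2},\qquad \delta=\frac{Z-W}{30\pi(4m^2-Z)} .
\end{equation}
The Appendix proves the following properties.
\begin{itemize}
\item[(P1)] $k(x,y)\le1/(6\sqrt{xy})$.
\item[(P2)] $R_V(I,J)$ does not increase when any endpoint moves to the right
(for $V=W$, within $[m^2,\infty)$). Moreover
$R_0(\lambda I,\lambda J)=R_0(I,J)/\lambda$, and $R_0\le R_W\le\chi R_0$ for
intervals in $[m^2,\infty)$.
\item[(P3)] If $x\ge y>\mu^2$, then
$R_0(\{x\},[\mu^2,y])\le R_0(\{y\},[\mu^2,x])$.
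\item[(P4)] $0\le D(x,y)\le12\pi\delta$ for $x,y\ge m^2$, and
$|U_g(x)|\le0.026$ for all $x$.
\end{itemize}

\section{Electroweak Fit}

We use the two published three-parameter fits in Table~\ref{tab:fit} and treat
them as Gaussian. The $95\%$ region is the ellipsoid $\Delta\chi^2\le7.81$. On it,
a linear combination of $S,T,U$ stays within $2.795$ standard deviations of its
central value.

\begin{table}[h]
\caption{Fit results and correlation coefficients, with $U$ free.}
\label{tab:fit}
\begin{tabular}{lcccccc}
\hline
 & $S$ & $T$ & $U$ & $\rho_{ST}$ & $\rho_{SU}$ & $\rho_{TU}$\\
\hline
CDF 2022~\cite{Lu,Hindi} & $0.06\pm0.10$ & $0.11\pm0.12$ & $0.14\pm0.09$
 & $0.90$ & $-0.59$ & $-0.85$\\
2026 fit~\cite{Gfitter} & $0.03\pm0.10$ & $0.05\pm0.12$ & $-0.03\pm0.09$
 & $0.92$ & $-0.67$ & $-0.88$\\
\hline
\end{tabular}
\end{table}

The CDF ellipsoid extends down to $T=-0.22$, so it does not by itself call for a
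mass splitting. It does fix the combination $T+1.5U=0.32\pm0.0713$, so that
\begin{equation}
T+1.5\,U\ge0.120
\label{eq:cdf}
\end{equation}
throughout the $95\%$ region. What remains is to find how much of this sum $U$
can supply.

\section{Exact Constraints and Insights into New Physics}

\subsection{The Largest $\Delta U$ at Given $\Delta T$}

For a mass $\mu$, define the increasing function $\Phi_\mu(T)$, $T\ge0$, through
the parameter $M\ge\mu$:
\begin{equation}
T=\frac{F(\mu^2,M^2)}{8\pi s_W^2W},\qquad
\Phi_\mu=\frac{2L(\mu^2,M^2)-\ln(\mu^2M^2)}{12\pi}.
\label{eq:Phi}
\end{equation}
These are $T$ and $U_0$ for $m_{H^\pm}=\mu$ and $m_H=m_A=M$. The closed form of
$L$ is Eq.~\eqref{eq:L}.

\medskip\noindent\textbf{Result 1.} \emph{In the aligned model with
$m_H,m_A,m_{H^\pm}\ge\mu$, the parameters $T$ and $U_0$ have the same sign, and}
\begin{equation}
|U_0|\le\Phi_\mu(|T|)\le\frac45\,s_W^2\,\frac{m_W^2}{\mu^2}\,|T| .
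\label{eq:res1}
\end{equation}
\emph{For each $T>0$, the attainable values of $U_0$ are exactly
$0<U_0\le\Phi_\mu(T)$.}

\medskip\noindent\emph{Proof.} The signs follow from Eq.~\eqref{eq:rect}. Let
$T\ne0$. We deform the rectangle
$I\times J=\langle c,a\rangle\times\langle c,b\rangle$ while holding
$\iint k$ fixed, and show that $\iint n_0$ never decreases.

First replace $I$ by the interval $[\mu^2,x]$ that gives the same $\iint k$. Since
$k>0$, we have $x\le\max I$. Neither endpoint has moved to the right, so $R_0$ has
not decreased, by (P2). Replace $J$ by $[\mu^2,y]$ in the same way. By symmetry we
may take $x\ge y$.

Next lower $x$ and raise $y$ until they meet. Put
$K(x,y)=\int_{\mu^2}^yk(x,v)\,dv$ and $H(x,y)=R_0(\{x\},[\mu^2,y])$. The
constraint reads $K(x,y)\,dx+K(y,x)\,dy=0$. Therefore
\begin{equation}
d\iint n_0=K(x,y)\,[H(x,y)-H(y,x)]\,dx\ge0,
\end{equation}
by (P3) and $dx<0$. The deformation ends at a square $Q\times Q$ with
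$Q=[\mu^2,M^2]$, which is the configuration of Eq.~\eqref{eq:Phi}. This proves the
first inequality.

By (P2), $\Phi_\mu(T)/T=4s_W^2W R_0(Q,Q)$ is nonincreasing in $T$. As $T\to0$,
$R_0(Q,Q)$ tends to $n_0(\mu^2,\mu^2)/k(\mu^2,\mu^2)=1/(5\mu^2)$. This proves the
second inequality.

Finally, $\Phi_{\mu'}(T)$ is attained for every $\mu'\ge\mu$. It is continuous in
$\mu'$ and tends to zero as $\mu'\to\infty$, so all the stated values occur.
\hfill$\square$

\medskip
The correlation seen in Ref.~\cite{Funk} thus has an exact boundary. For masses
above $m_Z$, the value $U_0=0.01$ is first reached at $T\simeq0.15$, well below
the threshold suggested by that random sample.

\subsection{Away from the Alignment Limit}

In Eq.~\eqref{eq:general} the terms of $T$ can cancel one another, so Result~1
does not apply directly. The next result controls these cancellations, and it
keeps the momentum dependence of $U$.

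\medskip\noindent\textbf{Result 2.} \emph{Consider any 2HDM whose scalar masses,
including $m_h$, are all at least $m>m_Z/2$. Put $\lambda=h/m^2$ and
$T_\pm=\max(\pm T,0)$. Then}
\begin{equation}
-\chi\Phi_m(T_-)-d\;\le\;U\;\le\;\chi\Phi_m(T_+)+d ,
\label{eq:res2}
\end{equation}
\emph{where}
\begin{equation}
d=\delta+\epsilon\left\{\frac{\chi\lambda}{12\pi}
   \Big[\Lambda+3\ln\frac ZW\Big]+0.026\right\},\qquad
\Lambda=L(c,h)-\ln\min(c,h)\le\Big|\ln\frac ch\Big| .
\label{eq:d}
\end{equation}

The remainder $d$ does not grow with the new neutral masses, and it depends on the
mixing angles and CP phases only through $\epsilon$.

\medskip\noindent\emph{Proof.} Let $I=\langle c,a\rangle$, $J=\langle c,b\rangle$
and $r=4s_W^2W R_W(I,J)>0$. Then $u_W(a,b)/12\pi=rT(a,b)$. We first show that
\begin{equation}
|U-rT|\le d .
\label{eq:lock}
\end{equation}
Insert Eq.~\eqref{eq:general}. The $D$ terms contribute at most $\delta$, by (P4).
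The remaining term proportional to $\kappa_1^2$ vanishes. The coefficient of
$\kappa_2^2$ is
\begin{equation}
\Big[\frac{u_W(h,b)}{12\pi}-rT(h,b)\Big]-rT_g(a)+U_g(a),
\label{eq:three}
\end{equation}
and that of $\kappa_3^2$ follows from $a\leftrightarrow b$. We bound the three
terms in turn.

(i) With $I'=\langle c,h\rangle$, the bracket equals
$4s_W^2W[R_W(I',J)-R_W(I,J)]\,T(h,b)$. Since $\lambda\ge1$ and $\lambda a\ge h$,
the endpoints of $\lambda I$ and $\lambda J$ are at least those of $I'$ and $J$.
By (P2),
\begin{equation}
R_W(I,J)\le\chi\lambda R_0(\lambda I,\lambda J)\le\chi\lambda R_0(I',J).
\end{equation}
The same upper bound holds for $R_W(I',J)$, and both ratios are positive. The
bracket is therefore at most $\chi\lambda|u_0(h,b)|/12\pi$ in modulus.

By Eq.~\eqref{eq:rect}, $u_0(h,b)$ is monotone in $b$. Its limits as $b\to0$ and
$b\to\infty$ are $L(c,h)-\ln h$ and $L(c,h)-\ln c$. Because
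$\frac12\ln(ch)\le L(c,h)\le\ln\max(c,h)$, we obtain
$|u_0(h,b)|\le\Lambda\le|\ln(c/h)|$.

(ii) The gauge term is also an integral over a rectangle:
\begin{equation}
T_g(a)=-\frac{6}{16\pi s_W^2W}\int_W^Z\!dx\int_h^a\!dy\,k(x,y).
\label{eq:Tg}
\end{equation}
The interval $\lambda J$ lies in $[h,\infty)$, to the right of $[W,Z]$. The
endpoints of $\lambda I$ are at least those of $\langle h,a\rangle$. Hence
$R_W(I,J)\le\chi\lambda R_0([W,Z],\langle h,a\rangle)$. Since
$\int_0^\infty n_0(x,y)\,dy=1/(6x)$,
\begin{equation}
r|T_g(a)|\le\frac{3\chi\lambda}{2\pi}\int_W^Z\frac{dx}{6x}
=\frac{3\chi\lambda}{12\pi}\ln\frac ZW .
\end{equation}

(iii) The last term is at most $0.026$ in modulus, by (P4). This establishes
Eq.~\eqref{eq:lock}.

Equation~\eqref{eq:lock} gives $U\ge-d$ for $T\ge0$ and $U\le d$ for $T\le0$. It
remains to prove $|U|\le\chi\Phi_m(|T|)+d$ for $T\neq0$. Suppose first that
$|T(a,b)|\ge|T|$. Result~1 and the monotonicity of $\Phi_m(T)/T$ give
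\begin{equation}
r\le\chi\,\frac{\Phi_m(|T(a,b)|)}{|T(a,b)|}\le\chi\,\frac{\Phi_m(|T|)}{|T|},
\end{equation}
and the claim follows from Eq.~\eqref{eq:lock}. If instead $|T(a,b)|<|T|$, we
bound Eq.~\eqref{eq:general} term by term:
\begin{equation}
|U|\le\chi\Phi_m(|T(a,b)|)+\delta
+\epsilon\Big(\frac{\chi\Lambda}{12\pi}+0.026\Big)\le\chi\Phi_m(|T|)+d .
\end{equation}
\hfill$\square$

The logarithm in $d$ cannot be removed in general. Take $b=h$, $\kappa_3=0$,
$\epsilon>0$ and $c$ large. Then $T>0$ at $a=c$, while $T\to-\infty$ as
$a\to\infty$, so $T$ vanishes at some $a>c$. From $L(x,y)\ge\ln\max(x,y)-5/6$ we
have $u_0(a,h)\ge-5/6$ and $u_0(h,h)\ge\ln(c/h)-5/3$. Hence
\begin{equation}
U\ge\frac{\epsilon}{12\pi}\ln\frac ch-O(1)\quad\text{at }T=0 .
\end{equation}
For $m=m_h$, the coefficient of the logarithm in Eq.~\eqref{eq:d} is therefore
optimal up to the factor $\chi\simeq1.12$.

\subsection{Scalar Masses from $\Delta S$, $\Delta T$ and $\Delta U$}

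We now return to the aligned model and ask which triples it produces. Let
$\ell(x)=L(x,1)$, and define
\begin{equation}
u_+(\sigma)=2\ell(e^\sigma)-\sigma,\qquad
u_-(\sigma)=\ell(e^{\sigma+5/6})-\sigma-\tfrac56 .
\end{equation}

\noindent\textbf{Result 3.} \emph{Let $\sigma=12\pi S_0\ge-\ln3$ and $U_0\ne0$.
The aligned model produces $(S_0,T,U_0)$ for some positive masses if and only if}
\begin{equation}
u_-(\sigma)<12\pi U_0\le u_+(\sigma)\qquad\text{and}\qquad TU_0>0 .
\label{eq:res3}
\end{equation}
\emph{The masses are then unique up to $H\leftrightarrow A$.}

\medskip
The condition on $\sigma$ reads $S_0\ge-0.029$. It holds for every spectrum with a
new neutral scalar at least as heavy as $H^\pm$, and for every spectrum with
$m_H,m_A\ge m_{H^\pm}/\sqrt3$. If $U_0=0$, then $T=0$ and the mass scale is
undetermined.

\medskip\noindent\emph{Proof.} Both $S_0$ and $U_0$ depend only on mass ratios.
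Set $c=1$ and $b=\zeta a$ with $0<\zeta\le1$. The condition $L(a,b)=\sigma$ gives
\begin{equation}
a=e^{\sigma-\ell(\zeta)},\qquad 12\pi U_0=\ell(a)+\ell(\zeta a)-\sigma .
\label{eq:invert}
\end{equation}
Since $\ell(1)=0$ and $\ell(0)=-5/6$, the last expression equals $u_+$ at
$\zeta=1$ and tends to $u_-$ as $\zeta\to0$. We show that it increases strictly
with $\zeta$.

Let $Y=1/\ell'$. The function
\begin{equation}
\ell'(x)=\int_0^1\frac{6\tau(1-\tau)\,d\tau}{x+(1-\tau)/\tau}
\end{equation}
is a Stieltjes function. The reciprocal of a nonzero Stieltjes function is a
complete Bernstein function (Theorem~7.3 of Ref.~\cite{SSV}). In particular
$Y''\le0$ and $Y'''\ge0$. Direct integration gives
\begin{equation}
Y(0)=\tfrac12,\qquad Y(1)=2,\qquad Y'(1)=\tfrac65,\qquad Y'(\infty)=1 .
\end{equation}
Homogeneity gives $\partial_bL=1/[aY(\zeta)]$ and $a\partial_aL+b\partial_bL=1$.
Along $L(a,b)=\sigma$ we therefore have $db=-[Y(\zeta)-\zeta]\,da$, and
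\begin{equation}
12\pi\,dU_0=\frac{da}{Y(b)}\left[\frac{Y(b)}{Y(a)}-Y(\zeta)+\zeta\right].
\label{eq:dU}
\end{equation}
Since $a$ decreases with $\zeta$, we must show that the bracket is negative for
$0<\zeta<1$.

Put $p=1-\zeta$ and $\eta=aY'(a)/Y(a)$. Concavity gives $Y(b)/Y(a)\le1-p\eta$.
Also,
\begin{equation}
\frac{2-\frac65p-Y(1-p)}{p^2}=\int_0^1(1-\theta)\,|Y''(1-\theta p)|\,d\theta
\end{equation}
is nondecreasing in $p$, so it is at most its value $3/10$ at $p=1$. Thus
$Y(\zeta)-\zeta\ge1-\frac15p-\frac3{10}p^2$, and it suffices to prove
\begin{equation}
\eta>\tfrac15+\tfrac3{10}p .
\label{eq:eta}
\end{equation}
By concavity, $Y(a)\le(4+6a)/5$. If $a\ge1$, then $Y'(a)\ge1$ and
$\eta\ge5a/(4+6a)\ge1/2$, which implies Eq.~\eqref{eq:eta}. If $a<1$, then
$Y'(a)\ge6/5$ and $\eta\ge3a/(2+3a)$. Jensen's inequality gives
$a(2-p)/2\ge e^\sigma\ge1/3$, so $\eta\ge1/(3-p)$. This implies
Eq.~\eqref{eq:eta}, because
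\begin{equation}
1-(3-p)\big(\tfrac15+\tfrac3{10}p\big)=\tfrac1{10}(1-p)(4-3p)>0 .
\end{equation}

Hence Eq.~\eqref{eq:invert} has exactly one solution $\zeta$ when the first
condition in Eq.~\eqref{eq:res3} holds, and none otherwise. The function $t$ is
homogeneous of degree one and has the sign of $U_0$. The remaining equation,
\begin{equation}
m_{H^\pm}^2=\frac{16\pi s_W^2m_W^2\,T}{t(a,\zeta a)|_{c=1}},
\end{equation}
has a positive solution exactly when $TU_0>0$. \hfill$\square$

\medskip
Some lower limit on $S_0$ is needed for uniqueness. As $\sigma\to-\infty$,
\[
u_+-u_-=(4-2e^{5/6})e^\sigma+o(e^\sigma)<0 ,
\]
so $u_+=u_-$ at some $\sigma<-\ln3$. There two different values of $\zeta$ give
the same $U_0$. Both have $a,b<c$ and hence $T>0$, so they can be rescaled to the
same $T$.

\subsection{More Doublets}

The linear bound in Eq.~\eqref{eq:res1} survives in larger scalar sectors if the
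charged and neutral spectra do not interlace.

\medskip\noindent\textbf{Result 4.} \emph{Add to the SM any number of
hypercharge-$1/2$ doublets and of neutral or singly charged singlets, all of mass
at least $\mu$. They may mix among themselves, but they have no vacuum expectation
values and do not mix with the SM doublet. If all the new charged masses lie on
one side of all the new neutral masses, then}
\begin{equation}
0\le U_0\le\frac45\,s_W^2\,\frac{m_W^2}{\mu^2}\,T ,
\end{equation}
\emph{and the constant is optimal for every $T>0$.}

\medskip\noindent\emph{Proof.} Use real mass eigenstates with squared masses
$x_i$. Let $\eta_{ij}=|I^1_{ij}|^2-|I^3_{ij}|^2$, where $I^1$ and $I^3$ are
isospin generators. The one-loop formulas~\cite{LL,Grimus} read
\begin{equation}
T=\frac{\sum_{ij}\eta_{ij}F(x_i,x_j)}{8\pi s_W^2W},\qquad
U_0=\frac{\sum_{ij}\eta_{ij}L(x_i,x_j)}{6\pi}.
\end{equation}
On doublets and singlets $(I^1)^2=(I^3)^2$, so each row of the symmetric matrix
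$\eta$ sums to zero. Choose $z\ge\mu^2$ between the two spectra. We may then
replace $F(x_i,x_j)$ by $-2\int_z^{x_i}\!\int_z^{x_j}k$, and $L(x_i,x_j)$ by
$-6\int_z^{x_i}\!\int_z^{x_j}n_0$.

Now $I^1$ connects charged with neutral states, which lie on opposite sides of
$z$, whereas $I^3$ connects states on the same side. Every term of both sums is
therefore nonnegative, and $R_0\le1/(5\mu^2)$ on each rectangle. The bound is
approached by many unmixed doublets with $m_{H^\pm}=\mu$ and small splittings.
\hfill$\square$

\medskip
Without the ordering condition, the bound already fails for two new doublets. Let
the first have $U_0>0$. Give the second $m_{H^\pm}=M$ and $m_{H,A}=M\mp\Delta$. As
$M\to\infty$ it adds nothing to $U_0$, while it adds $-\Delta^2/(12\pi s_W^2W)$ to
$T$. The total $T$ can thus be tuned to zero.

\section{Impact of the CDF $m_W$ on the Mass Splittings}

All numbers below follow by substitution in the closed formulas, with
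$m_W=80.36$, $m_Z=91.188$ and $m_h=125$~GeV. Their accuracy is limited by the
rounding in Table~\ref{tab:fit}.

For $\mu=m_W$, the choice $M^2/\mu^2=3.9$ in Eq.~\eqref{eq:Phi} shows that
$\Phi_\mu(0.11)<0.0095$. For $\mu=m_h$, the choice $M^2/\mu^2=2.64$ shows that
$\Phi_\mu(0.11)<0.0049$. For $m_W\le m_{H^\pm}\le1$~TeV we have $\Lambda<3.355$.
Result~2 then gives the upper limits $U_*$ on $U$ at $T\le0.11$ listed in
Table~\ref{tab:res}. By Eq.~\eqref{eq:cdf}, every point of the CDF $95\%$ region
obeys $T\ge0.120-1.5U_*$.

\begin{table}[h]
\caption{Consequences of Result~2. The new neutral masses have no upper limit, and
CP violation is allowed. The condition $\epsilon\le0.1$ keeps the squared $hWW$
coupling within $10\%$ of its SM value.}
\label{tab:res}
\begin{tabular}{lccc}
\hline
Assumptions & $d\le$ & $U_*$ & CDF requires\\
\hline
$\epsilon=0$, $m=m_W$ & $0.0012$ & $0.014$ & $T\ge0.099$\\
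$\epsilon\le0.1$, $m=m_h$, $m_{H^\pm}\le1$~TeV & $0.016$ & $0.022$ & $T\ge0.087$\\
$\epsilon\le0.1$, $m=m_W$, $m_{H^\pm}\le1$~TeV & $0.039$ & $0.052$ & $T\ge0.042$\\
\hline
\end{tabular}
\end{table}

The best-fit point $(T,U)=(0.11,0.14)$ is out of reach in all three cases. In the
aligned model with $\mu=m_W$, the choice $M^2/\mu^2=1000$ shows that $U_0=0.14$
needs $T>87$. Result~3 shows that it needs $S_0>0.18$, whatever the masses. With
$\epsilon\le0.1$ and $m=m_W$, Eq.~\eqref{eq:d} excludes the best-fit point for all
$m_{H^\pm}<100$~TeV.

The lower limits on $T$ translate into limits on the spectrum. By (P1) and
Eq.~\eqref{eq:rect},
\begin{equation}
|T(x,y)|\le\frac{|\sqrt x-m_{H^\pm}|\,|\sqrt y-m_{H^\pm}|}{12\pi s_W^2m_W^2},
\label{eq:split}
\end{equation}
so the familiar small-splitting approximation~\cite{BHR} is an upper bound. The
denominator is $5.44\times10^4~\mathrm{GeV}^2$. The first row of
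Table~\ref{tab:res} then gives
\begin{equation}
(m_H-m_{H^\pm})(m_A-m_{H^\pm})>(73~\mathrm{GeV})^2 .
\end{equation}
For the second row, let $\Delta=\max_{k=2,3}|m_k-m_{H^\pm}|$. Here $T_g\le0$ by
Eq.~\eqref{eq:Tg}, so Eqs.~\eqref{eq:general} and \eqref{eq:split} give
\begin{equation}
\Delta^2+\epsilon\,(m_{H^\pm}-m_h)\,\Delta\ge12\pi s_W^2m_W^2\,T .
\end{equation}
It follows that $\Delta>37$~GeV for all mixing angles and CP phases with
$\epsilon\le0.1$.

The same inequalities apply to the 2026 fit, for which $T+1.2U=0.014\pm0.057$. We
have $U\ge-d$ for $T\ge0$ and $U\le d$ for $T\le0$. Under the assumptions of the
second row, its $95\%$ region therefore requires $-0.17<T<0.20$. The ellipsoid
alone allows $-0.29\lesssim T\lesssim0.39$.

\section{Conclusion}

Earlier work showed numerically that scalar mass splittings can produce the CDF
shift, and left the role of $U$ to power counting or to scans. We have found the
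exact upper boundary of $U_0$ at each $T>0$ in the aligned 2HDM, and a bound with
an explicit remainder in the general model. For $S_0\ge-0.029$ we have also
characterized the triples that the aligned model produces, and shown that they
determine its spectrum when $U_0\neq0$. For the parameter ranges of
Table~\ref{tab:res}, the CDF shift forces $T>0$ even when $U$ is left free.

The results hold at one loop. Two-loop terms matter at large quartic
couplings~\cite{Bahl} and are not bounded here. The limits of Sec.~V also assume
that $S$, $T$ and $U$ describe the data, which neglects vertex corrections and
higher oblique parameters. The boundary for negative $T$ and the constants in $d$
are not claimed to be optimal.

\appendix
\section{Passarino--Veltman Functions and Their Kernels}

In terms of the standard two-point functions,
\[
B_{22}(V;x,y)-B_{22}(0;x,y)=\frac V{12}\,[L_V(x,y)-\Delta_{\rm UV}],\qquad
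B_0(V;x,y)-B_0(0;x,y)=-\int_0^1d\tau\ln(1-Vw).
\]
The divergence $\Delta_{\rm UV}$ cancels in $S$ and $U$. At zero momentum,
\begin{equation}
L(x,y)=-\frac56+\frac{2xy}{(x-y)^2}
+\frac{x^2(x-3y)\ln x+y^2(3x-y)\ln y}{(x-y)^3},
\label{eq:L}
\end{equation}
with $L(x,x)=\ln x$. The kernels $k$ and $n_0$ are homogeneous of degrees $-1$ and
$-2$.

\subsection{Proof of (P1)}

Substituting $\tau=1/(1+e^{-\xi})$ gives
\begin{equation}
k(1,e^z)=\int_{-\infty}^\infty\frac{e^{2\xi}\,d\xi}{(1+e^\xi)^3(e^\xi+e^z)} .
\end{equation}
The integrand is jointly log-concave in $(\xi,z)$. A marginal of a log-concave
function is log-concave~\cite{Prekopa}, so $k(1,e^z)$ is log-concave in $z$.

The function $e^{z/2}k(1,e^z)$ is then even, log-concave, analytic and not
constant. It decreases strictly with $|z|$ from the value $1/6$, which is (P1).
Log-concavity and homogeneity also give
\begin{equation}
k(x',v)/k(x,v)\ \text{ is nondecreasing in $v$ whenever } x'>x .
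\label{eq:TP}
\end{equation}

\subsection{Proof of (P2)}

Let $s_\pm=(\sqrt x\pm\sqrt y)^2$. The set of $\tau$ on which $w>1/s$ is empty for
$s\le s_+$, and otherwise has length $\sqrt{(s-s_+)(s-s_-)}/s$. Put
$f(w)=w^2/(1-Vw)$. Integrating over level sets shows that $\rho_V=n_V/k$ is the
average of $f'(1/s)$ with the weight
\begin{equation}
s^{-3}\sqrt{(s-s_+)(s-s_-)},\qquad s>s_+ .
\end{equation}
Here $f'(1/s)$ decreases with $s$.

Consider a change of the masses with $ds_+\ge|ds_-|$. The logarithm of the weight
changes by
\[
-\frac12\Big[\frac{ds_+}{s-s_+}+\frac{ds_-}{s-s_-}\Big],
\]
which is nondecreasing in $s$ because $s_-<s_+$. The weight vanishes at threshold,
so there is no boundary term. Thus $d\rho_V$ is the covariance of a decreasing and
a nondecreasing function, and $d\rho_V\le0$.

This applies to an increase of $y$, for which $ds_\pm=(1\pm\sqrt{x/y})\,dy$, and
likewise to an increase of $x$. It also applies to an increase of $|\ln(x/y)|$ at
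fixed $xy$, for which $ds_+=ds_->0$. Define $e(z)=-d\ln\rho_0(1,e^z)/dz$. Since
$\rho_0$ is homogeneous of degree $-1$, these three cases give
\begin{equation}
0\le e(z)\le1\ \text{ for all }z,\qquad e(z)\le\tfrac12\ \text{ for }z\le0 .
\label{eq:e}
\end{equation}

Now $R_V(I,\{y\})$ is the average of $\rho_V(x,y)$ over $x\in I$ with weight
$k(x,y)$. Raising $y$ lowers $\rho_V$. By Eq.~\eqref{eq:TP} it also moves the
weight to larger $x$, where $\rho_V$ is smaller. So $R_V(I,\{y\})$ is
nonincreasing in $y$.

The ratio $R_V(I,J)$ averages this function over $J$ with the fixed weight
$\int_Ik\,dx$. It therefore cannot increase when an endpoint of $J$ moves to the
right, and by symmetry the same holds for $I$. The rest of (P2) follows from
homogeneity and from $w\le1/(4m^2)$.

\subsection{Proof of (P3)}

With $H(x,y)=R_0(\{x\},[\mu^2,y])$ and $x\ge y$, we show that
\begin{equation}
H(x,y)\le\sqrt{y/x}\;H(y,y)\le H(y,x).
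\label{eq:chain}
\end{equation}
For $v\le y\le x$, Eq.~\eqref{eq:e} and homogeneity give
$\rho_0(x,v)\le\sqrt{y/x}\,\rho_0(y,v)$. Average this over $v\in[\mu^2,y]$ with
weight $k(x,v)$. By Eq.~\eqref{eq:TP}, changing the weight to $k(y,v)$ cannot
lower the average of $\rho_0(y,v)$. This proves the first inequality.

For the second, choose units with $y=1$, and let $z_0=\ln\mu^2<0$. Write
$\omega(z)=e^zk(1,e^z)$, $\nu=\omega'/\omega$ and $\rho(z)=\rho_0(1,e^z)$. By the
proof of (P1), $\nu$ is nonincreasing, and $\nu<1/2$ for $z>0$. For $z>z_0$ define
\begin{equation}
A=\frac{\omega}{\int_{z_0}^z\omega},\qquad
B=\frac{\omega\rho}{\int_{z_0}^z\omega\rho},\qquad
G=A-B=-\frac{d\ln H(1,e^z)}{dz}.
\end{equation}
It suffices to show that $G<1/2$. We have $A>\nu$, because
$\omega(z)=\omega(z_0)+\int_{z_0}^z\nu\omega>\nu(z)\int_{z_0}^z\omega$. From
$A'=\nu A-A^2$ and $B'=(\nu-e)B-B^2$ we find
\begin{equation}
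G'=G(\nu-A)+B(e-G).
\end{equation}
As $z\to z_0$, $G$ tends to $e(z_0)/2\le1/4$. Suppose that $G$ reaches $1/2$. At
the first such point $G'\ge0$. But at that point
\begin{equation}
G'=\tfrac12(\nu-A)+B\big(e-\tfrac12\big)=\tfrac12\big(\nu-\tfrac12\big)-B(1-e).
\end{equation}
By Eq.~\eqref{eq:e}, the first form is negative if $z\le0$, and the second is
negative if $z>0$. This contradiction proves Eq.~\eqref{eq:chain}.

\subsection{Proof of (P4)}

For $x,y\ge m^2$ we have $w\le\tau(1-\tau)/m^2$, and so
\begin{equation}
0\le D=6\int_0^1\!d\theta\int_0^1\!d\tau\,\tau(1-\tau)
\ln\frac{1-\theta Ww}{1-\theta Zw}
\le\frac{3(Z-W)}{1-Z/4m^2}\cdot\frac1{30m^2}=12\pi\delta .
\end{equation}
For the gauge term, $0\le z\,\partial_zL_1(z,1)\le1$. The inequality
$v/[(v+\alpha)(v+\beta)]\le(\sqrt\alpha+\sqrt\beta)^{-2}$ gives
\begin{equation}
0\le z\,\partial_z\ln(1-w)
=\frac{\tau(1-\tau)\,\tau z}{[\tau z+(1-\tau)^2][\tau z+1-\tau]}
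\le\frac{\tau}{(1+\sqrt{1-\tau})^2}.
\end{equation}
The last function integrates to $3-4\ln2$. Hence $0\le z\gamma'(z)\le\Gamma$, with
$\Gamma=\frac1{12}+3-4\ln2$. Both $\gamma(x/W)-\gamma(x/Z)$ and
$\gamma(h/W)-\gamma(h/Z)$ therefore lie in $[0,\Gamma\ln(Z/W)]$, and
$|U_g|\le(\Gamma/\pi)\ln(Z/W)<0.026$.

\begin{thebibliography}{99}
\bibitem{CDF} T.~Aaltonen et al. (CDF), Science \textbf{376}, 170 (2022).
\bibitem{CMS} CMS Collaboration, arXiv:2412.13872.
\bibitem{Gfitter} Y.~Fischer, J.~Haller, A.~Hoecker, R.~Kogler, F.~Labe,
K.~M\"onig, D.~Schwarz and J.~Stelzer, arXiv:2607.09861.
\bibitem{Lu} C.-T.~Lu, L.~Wu, Y.~Wu and B.~Zhu, arXiv:2204.03796.
\bibitem{Heo} Y.~Heo, D.-W.~Jung and J.~S.~Lee, arXiv:2204.05728.
\bibitem{Bahl} H.~Bahl, J.~Braathen and G.~Weiglein, arXiv:2204.05269;
S.~Hessenberger and W.~Hollik, arXiv:2207.03845.
\bibitem{Hindi} Hindi Zouhair, arXiv:2604.03382.
\bibitem{GW} B.~Grinstein and M.~B.~Wise, Phys. Lett. B \textbf{265}, 326 (1991).
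\bibitem{Asadi} P.~Asadi, C.~Cesarotti, K.~Fraser, S.~Homiller and A.~Parikh,
arXiv:2204.05283.
\bibitem{LL} L.~Lavoura and L.-F.~Li, Phys. Rev. D \textbf{49}, 1409 (1994).
\bibitem{Funk} G.~Funk, D.~O'Neil and R.~M.~Winters, arXiv:1110.3812.
\bibitem{Branco} G.~C.~Branco et al., Phys. Rept. \textbf{516}, 1 (2012).
\bibitem{Grimus} W.~Grimus, L.~Lavoura, O.~M.~Ogreid and P.~Osland,
arXiv:0711.4022 and arXiv:0802.4353.
\bibitem{HO} H.~E.~Haber and D.~O'Neil, Phys. Rev. D \textbf{83}, 055017 (2011).
\bibitem{PT} M.~E.~Peskin and T.~Takeuchi, Phys. Rev. D \textbf{46}, 381 (1992).
\bibitem{GH} J.-M.~G\'erard and M.~Herquet, Phys. Rev. Lett. \textbf{98}, 251802
(2007).
\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek, \emph{Bernstein
Functions}, 2nd ed. (De Gruyter, Berlin, 2012).
\bibitem{BHR} R.~Barbieri, L.~J.~Hall and V.~S.~Rychkov, Phys. Rev. D
\textbf{74}, 015007 (2006).
\bibitem{Prekopa} A.~Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34}, 335 (1973).
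\end{thebibliography}
\end{document}
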